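\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}

\title{Differentially Private Clustering without Additive Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differentially private (DP) clustering of a stream of points. Existing guarantees for general inputs carry an additive error that grows polynomially with the diameter of the domain. We show that this error can be replaced by a minimum cluster size. We give a polynomial-time online algorithm that maintains a weighted set in $\R^d$ onto which every input point can be moved by a constant times the distance to its $m$th nearest neighbor, where $m=\tO(\sqrt d/\eps)$. For all $k$ and $p$ at once, post-processing this set gives a purely multiplicative constant approximation to the best $(k,p)$-clustering whose clusters have at least $2m$ points. No separation between clusters is assumed, and $m$ is optimal up to polylogarithmic factors. Apart from the running time, the result holds in every metric space, with $\sqrt d$ replaced by the number of samples needed to privately locate a single cluster. For a given $k$, the set can be made to change only $\tO(k)$ times over the whole stream.
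\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06} limits what the output of a computation reveals about any one record. Clustering is among the computations most often run on records that need this protection. In \emph{$(k,p)$-clustering} we are given a multiset $X$ in a metric space, and we seek a set $C$ of $k$ centers minimizing
\[
\cost_p(X,C):=\Big(\sum_{x\in X}\dist(x,C)^p\Big)^{1/p}.
\]
The cases $p=1,2,\infty$ are $k$-median, $k$-means (after squaring) and $k$-center. In the online setting the points arrive one at a time, a solution is due after each arrival, and the whole sequence of solutions must be private.

\paragraph{DP Clustering.}
The standard guarantee for a domain of diameter $\Delta$ has the form $\cost_p^p\le O(\opt^p)+\mathrm{Err}\cdot\Delta^p$, and much work has gone into reducing $\mathrm{Err}$. In $\R^d$ one can approach $k\sqrt d/\eps$ for static data~\cite{GKM20,DHS24}. For streams there are the algorithms of~\cite{EMZ23,DHS24}, and a recent preprint obtains near-optimal additive error even with deletions~\cite{Dyn26}. Our starting point is the work of Cohen et al.~\cite{CDG26}, who achieve $\mathrm{Err}=\tO(k^{2.5}\sqrt d/\eps)$ while changing only $\tO(k)$ centers in total, a property called \emph{consistency}~\cite{LV17}.

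However small $\mathrm{Err}$ becomes, the factor $\Delta^p$ remains. Suppose the data consist of $k$ large clusters of unit radius, scattered over a domain with $\Delta^p\gg n$. Then the guarantee allows an output that misses a cluster entirely. Stronger guarantees are known for a single cluster~\cite{NSV16,TCKMS22} and for well-separated instances~\cite{HL18,SSS20,CKMST21}. For general data, the additive term reflects a real obstacle: no private algorithm can place a center on an isolated individual. But this obstacle concerns only \emph{small} clusters.

\paragraph{Anonymous Clustering.}
An older notion of privacy forbids small clusters outright. Call a clustering \emph{$m$-anonymous} if each cluster has at least $m$ points~\cite{Swe02,AFK06}. Publishing the centers of such a clustering is not DP. It is nevertheless a natural benchmark, since it describes what can be learned about groups without singling out their members. Can a DP algorithm compete with the best anonymous clustering, with no additive error?

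\subsection{Our Contributions}

We answer this question affirmatively and determine the required $m$ up to polylogarithmic factors. Let $\nu_m(x)$ be the radius of the smallest ball around $x$ that contains $m$ of the points seen so far. Throughout, $\tO$ hides factors polylogarithmic in $n$, $d$, the aspect ratio $\Delta$, $1/\eps$, $1/\delta$ and the inverse failure probability.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
There is a polynomial-time online $(\eps,\delta)$-DP algorithm in $\R^d$ with the following guarantee for some $m=\tO(\sqrt d/\eps)$. With high probability, at all times its output is a weighted set obtained by moving \emph{every} input point $x$ by $O(\nu_m(x))$ and then perturbing the weights by a factor arbitrarily close to $1$.
\end{theorem}

The algorithm is told neither $k$ nor $p$. Both its privacy and its accuracy hold against an adversary who chooses the stream adaptively. Post-processing gives the following.

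\begin{theorem}[Informal version of Corollaries~\ref{cor:cluster} and~\ref{cor:consistent}]
For all $k$ and $p\in[1,\infty]$ and at all times, one can privately output $k$ centers whose cost is $O(1)$ times that of the best $2m$-anonymous $(k,p)$-clustering. For $k$-median on a stream fixed in advance, the output can also be made $\tO(k)$-consistent.
\end{theorem}

The same centers satisfy the usual kind of bound, with $\mathrm{Err}=\tO(k\sqrt d/\eps)$ and with the actual diameter of the data in place of $\Delta$. Table~\ref{tab} gives a comparison.

\begin{table}[t]
\centering
\caption{Online DP clustering in $\R^d$ with constant approximation ratio. Errors refer to $\cost_p^p$. We take $\eps=\Theta(1)$ and omit polylogarithmic factors. The first three rows are as reported in~\cite{CDG26}. Our consistency bound is for $k$-median.}
\label{tab}
\begin{tabular}{llccc}
\toprule
\textbf{Algorithm}&\textbf{Benchmark}&\textbf{Additive Err.}&\textbf{Poly.\ Time}&\textbf{Consistency}\\
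\midrule
\cite{DHS24}&all clusterings&$k^{O(1)}\sqrt d\,\Delta^p$&no&---\\
\cite{EMZ23}&all clusterings&$k^{2.5}d^{3.51}\Delta^p$&yes&---\\
\cite{CDG26}&all clusterings&$k^{2.5}\sqrt d\,\Delta^p$&yes&$k$\\
This paper&all clusterings&$k\sqrt d\,\diam(X)^p$&yes&$k$\\
This paper&$\tO(\sqrt d)$-anonymous&\textbf{none}&yes&$k$\\
\bottomrule
\end{tabular}
\end{table}

Euclidean geometry enters only through the running time and through one subroutine, which locates a \emph{single} cluster under the promise that all of its inputs are close together. This leads to a characterization.

\begin{theorem}[Informal version of Theorem~\ref{thm:equiv}]
In every metric space, if $n_0$ samples suffice to privately locate a single cluster, then the results above hold with $m=\tO(n_0/\eps)$, though not necessarily in polynomial time. Conversely, $m=\Omega(n_0/\eps)$ is necessary for the smallest such $n_0$, already for static data and $k=1$.
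\end{theorem}

Here $n_0$ is measured up to constant factors in the approximation ratio and polynomial factors in $\delta$. In this sense, clustering a stream privately for every $k$ needs essentially no more points per cluster than privately averaging one cluster.

\subsection{Technical Overview}

\paragraph{Sampling Groups Instead of Points.}
Cohen et al.\ repeatedly call a static routine for finding dense balls and pay for each call by composition. We pay only for calls that concern a given point. Fix a radius $r$, and call a point \emph{active} if no published center is within $O(r)$ of it. In each round we either stop, or sample a set $T$ of active points of diameter $O(r)$ with probability proportional to $\kappa^{|T|}$, for a small $\kappa$. We then run the single-cluster subroutine on $T$ and publish the result. A dense ball with $j$ active points has subsets of total weight $(1+\kappa)^j$, so we do not stop while one exists.

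Adding a point $x$ to the data creates the new sets $T+x$. Each has at most $\kappa$ times the weight of $T$, and the subroutine can barely tell the two apart. Moreover, choosing either of them makes $x$ inactive. So $x$ can influence a round only to the extent that the round is likely to retire it. Its total privacy loss is therefore independent of the number of centers.

This accounting comes from the set cover analysis of Gupta et al.~\cite{GLMRT10}; see also~\cite{KMS21,CL23}. The new ingredient is to apply it to a distribution over \emph{subsets of the data}, which needs no public list of candidate centers. One can view this as extending FriendlyCore~\cite{TCKMS22} to many overlapping clusters. In $\R^d$ we sample efficiently using random projections and lattices, as in~\cite{GKM20}.

\paragraph{Weights.}
We run this process at all scales and count each point at the finest center that serves it. As the data become denser, a coarse center may lose nearly all of its points. Its noisy count is then meaningless, and keeping it would reintroduce additive error. We drop such centers and show that their remaining points can be charged to the points that left.

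\paragraph{Other Related Work.}
Pointwise guarantees in terms of $\nu_m$ were obtained without DP by Epasto et al.~\cite{EMMZ22}. Li et al.~\cite{LQS12} derive DP from anonymity when the groups are chosen independently of the data. Feldman et al.~\cite{FMST24} study instance-optimal private estimation in Wasserstein distance.

\section{Preliminaries}\label{sec:prelim}

Let $(U,\dist)$ be a metric space. Inputs come from a known set $U_0\subseteq U$ in which distinct points are at distance between $1$ and $\Delta$. In the \emph{Euclidean case}, $U=\R^d$ and $U_0\subseteq\Z^d$. Real data can be rescaled and rounded, as our bounds depend on $\Delta$ only through $L:=\lceil\log_2\Delta\rceil+2$.

A \emph{stream} is a sequence $x_1,\dots,x_n\in U_0\cup\{\perp\}$, where $n\ge2$ and $\perp$ stands for no arrival. We write $X_{\le t}$ for the multiset of points that arrived by time $t$, and $T+x$ for $T$ with one more copy of $x$. We assume $\eps\in(0,1]$ and $\delta,\beta\in(0,1/2)$. Running times count operations on real numbers. Proofs omitted from this section are in Appendix~\ref{app}.

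\subsection{Anonymous Clustering}

Let $\opt_{k,p}(X)$ be the infimum of $\cost_p(X,C)$ over $|C|\le k$. Let $\opt^{\ge m}_{k,p}(X)$ be the infimum of $(\sum_j\sum_{x\in P_j}\dist(x,c_j)^p)^{1/p}$ over centers $c_j$ and partitions of $X$ into at most $k$ parts $P_j$, each of size at least $m$. For $|X|\ge m$ and $x\in X$, let $\nu_m(x)$ be the least $r$ such that at least $m$ points of $X$, including $x$, are within $r$ of $x$.

\begin{lemma}\label{lem:radii}
$\|\nu_m\|_p\le3\,\opt^{\ge2m}_{k,p}(X)$, and $\|\nu_m\|_p\le3\,\opt_{k,p}(X)+(2km)^{1/p}\diam(X)$.
\end{lemma}

\subsection{Images}

A \emph{plan} from $X$ to a weighted set $(Y,v)$ is a function $\pi:X\times Y\to[0,1]$ with $\sum_y\pi(x,y)=1$ for every $x$. It is \emph{$\gamma$-balanced} if $v(y)\in(1\pm\gamma)\sum_x\pi(x,y)$ for every $y$. Its \emph{$p$-cost} is $(\sum_{x,y}\pi(x,y)\dist(x,y)^p)^{1/p}$.

\begin{definition}[Image]
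$(Y,v)$ is an \emph{$(\alpha,m,\gamma)$-image} of $X$ if there is a $\gamma$-balanced plan such that $\dist(x,y)\le\alpha\,\nu_m(x)$ whenever $\pi(x,y)>0$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Suppose there is a $\frac12$-balanced plan of $p$-cost $\tau$ from $X$ to $(Y,v)$, and $C$ is an $a$-approximate $(k,p)$-clustering of $(Y,v)$. Then $\cost_p(X,C)\le3a\,\opt_{k,p}(X)+(3a+1)\tau$.
\end{lemma}

\subsection{Aggregators}

\begin{definition}[Aggregator]
An \emph{$(m_0,K,\delta_0)$-aggregator}, with $m_0,K\ge1$, consists of a randomized map $M_r$ for each $r\ge1$. It is defined on the multisets $T$ from $U_0$ with $|T|\ge m_0$ and $\diam(T)\le r$, and satisfies:
\begin{enumerate}
\item $M_r(T)$ is always within $Kr$ of every point of $T$.
\item If $M_r$ is defined on $T$ and $T+x$, then $\Pr[M_r(T+x)\in F]\le e\Pr[M_r(T)\in F]+\delta_0$ for all events $F$.
\end{enumerate}
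\end{definition}

For $r=0$, let $M_0(T)$ be the common location of the points of $T$. This satisfies both conditions.

\begin{lemma}\label{lem:euclid}
The Euclidean case has an efficient aggregator with $m_0=O(\sqrt{d\log(1/\delta_0)}+\log(1/\delta_0))$ and $K=3$. Its outputs lie in $\lceil\sqrt d\rceil^{-1}\Z^d$.
\end{lemma}

\subsection{DP and Continual Counting}

We use the adaptive model of~\cite{JRSS23}. An adversary chooses each $x_t$ after seeing the earlier outputs, and at one step it declares its point $x$ to be a challenge. The algorithm receives $x$ in world $1$ and $\perp$ in world $0$. It is \emph{$(\eps,\delta)$-DP} if for every adversary the laws $P_0,P_1$ of the transcript satisfy $P_i(S)\le e^\eps P_{1-i}(S)+\delta$ for $i\in\{0,1\}$ and all events $S$.

A \emph{counter}~\cite{DNPR10,CSS11} receives an integer increment, possibly negative, at each step. For each completed dyadic interval of steps, it releases the sum of the increments plus Laplace noise of scale $b:=4Lh/\eps$, where $h:=\lceil\log_2n\rceil+1$. Each step lies in at most $h$ intervals, and each running total is estimated by adding at most $h$ released values. We use at most $2nL$ counters. By a union bound, with probability $1-\beta/5$ all their estimates have error at most
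\[
E:=hb\ln(20n^2L/\beta).
\]

\section{Private Image Construction}\label{sec:main}

\begin{theorem}[DP Online Image]\label{thm:main}
Suppose there is an $(m_0,K,\delta/(16nL))$-aggregator, and let $\gamma\in(0,1/2]$. There is an online $(\eps,\delta)$-DP algorithm with the following guarantee for some $m=\tO((m_0+\gamma^{-2})/\eps)$. Against any adaptive adversary, with probability $1-\beta$, its output is a $(480(K+1),m,\gamma)$-image of $X_{\le t}$ at every time $t$ with $|X_{\le t}|\ge m$.

In the Euclidean case $m=\tO((\sqrt d+\gamma^{-2})/\eps)$, and on the same event the running time is polynomial in $n,d,L$ and $1/\beta$.
\end{theorem}

\subsection{From Aggregators to Dense Balls: Private Subset Sampling}

\paragraph{Scales, Levels and Homes.}
The scales are $i=0,\dots,L-1$. Put $r_0=0$ and $r_i=2^{i-1}$ for $i\ge1$, so that $r_{L-1}\ge\Delta$. Put $R_i=12r_i$ and $\rho_i=(K+1)R_i$.

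The algorithm publishes a growing list of centers, each labeled with a scale. The \emph{level} $\ell(x)$ of a point is the least $i$ such that some center of scale at most $i$ is within $\rho_i$ of $x$. A center of scale $i$ will always be within $KR_i$ of an input point. Hence levels are infinite before the first center is published and finite afterwards. By the triangle inequality, for points $x,x'$,
\begin{equation}\label{eq:level}
\ell(x')\le j\ \text{ and }\ \dist(x,x')\le r_j\quad\Longrightarrow\quad\rho_{\ell(x)}\le2\rho_j .
\end{equation}
On arrival, the \emph{home} of $x$ is the first center witnessing its level, if there is one. Later, whenever a new center lowers the level of $x$, it becomes the home of $x$. So the home has scale at most $\ell(x)$ and is within $\rho_{\ell(x)}$ of $x$.

An arriving point $x_t$ is \emph{stored} with probability $q_t$ and is \emph{frozen} otherwise. A frozen point keeps the level and home it had on arrival. Theorem~\ref{thm:main} uses $q_t=1$. For use in Section~\ref{sec:consistent}, the lemmas below allow $q_t$ to be any function of $\ell(x_t)$ and of published values, provided $q_t=1$ when $\ell(x_t)=\infty$. A point is \emph{active at scale $i$} if it is stored and its level exceeds $i$.

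\paragraph{Filters.}
A \emph{filter} at scale $i$ is a function $\omega$ on nonempty multisets, chosen independently of the data, such that
\[
0\le\omega(T+x)\le\omega(T)\le J,\qquad\omega(T)=0\ \text{ if }\diam(T)>R_i .
\]
It is \emph{complete} if $\omega(T)\ge1$ for every nonempty set $T$ of currently stored points with $\diam(T)\le r_i$. In a general metric space we use the indicator of $\diam(T)\le r_i$, with $J=1$. The Euclidean filter of Section~\ref{sec:efficient} has $J=(n/\beta)^{O(1)}$. Copies of a point count as distinct elements when we form subsets.

\paragraph{Parameters.}
Set
\begin{gather*}
N=2nL,\qquad\kappa=\frac{\eps}{6(L+\ln(4/\delta))},\qquad\Gamma=\frac{8nNJ}{\beta\delta},\qquad
s=\Big\lceil\max\Big\{\frac2\kappa\ln(2n^{m_0}\Gamma^2),\ \frac{1024LE}{\gamma^2}\Big\}\Big\rceil,\\
m=4s,\qquad\theta=\frac{\gamma s}{32L},\qquad\lambda=\frac1{\Gamma(1+\kappa)^s}.
\end{gather*}
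Then $(1+\kappa)^s\ge2n^{m_0}\Gamma^2$ and $E\le\gamma\theta/32$.

Algorithm~\ref{alg} keeps a \emph{storage counter} for the number of stored points. For each center $y$ it also keeps a counter, with estimate $\hat c(y)$, for the number $c(y)$ of stored or frozen points whose home is $y$.

\begin{algorithm}[t]
\caption{Private Image}\label{alg}
\begin{algorithmic}[1]
\FOR{$t=1,\dots,n$}
\STATE If $x_t\ne\perp$, find its level and home. Store it with probability $q_t$, and otherwise freeze it.
\STATE Update the storage counter.
\IF{its estimate has grown by at least $s$ since the last sweep (or since the start)}
\FOR{$i=0,\dots,L-1$ (this loop is a \emph{sweep})}
\STATE Choose a filter $\omega$ at scale $i$.
\REPEAT
\STATE Let $A$ be the set of points active at scale $i$. Give \textsc{stop} weight $1$, and give each $T\subseteq A$ with $|T|\ge m_0$ weight $w(T)=\lambda\kappa^{|T|}\omega(T)$. Draw one option proportionally to weight.\label{line:round}
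\STATE If a set $T$ was drawn, publish $y=M_{R_i}(T)$ with scale $i$ and put $v(y)=0$. Update the levels and homes of stored points.\label{line:publish}
\UNTIL{\textsc{stop} is drawn}
\ENDFOR
\ENDIF
\STATE Update the counter of each center $y$. If $|\hat c(y)-v(y)|>\frac\gamma8\max\{v(y),\theta\}$, set $v(y)\gets\hat c(y)$.\label{line:weight}
\STATE Output $Y=\{y:v(y)\ge\theta\}$ with weights $v$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

One execution of lines~\ref{line:round} and~\ref{line:publish} is a \emph{round}. A round that publishes a center lowers the level of a stored point, and each level drops at most $L$ times. So there are at most $nL$ centers and at most $N$ rounds. The \emph{founders} of a center of scale $i$ are the points that are active at scale $i$ just before it is published and are within $\rho_i$ of it. Their home becomes that center. Each point is a founder at most once per scale.

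\begin{lemma}[Covering]\label{lem:cover}
Except with probability $\beta/4$, the following hold for as long as all filters are complete and all counters have error at most $E$.
\begin{enumerate}
\item[(a)] Every center has at least $s$ founders.
\item[(b)] At the end of each step, for every $i$, each set of diameter at most $r_i$ contains fewer than $m$ points that are active at scale $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a round at scale $i$. Call $T$ \emph{thin} if some $x\in T$ has fewer than $s$ points of $A$ within distance $R_i$. A set of positive weight lies within $R_i$ of each of its members. So thin sets have total weight at most $n\lambda J(1+\kappa)^s\le\beta/(8N)$, which also bounds the probability of drawing one. If the drawn set is not thin, take any $x\in T$. The points of $A$ within $R_i$ of $x$ are all within $\rho_i$ of $M_{R_i}(T)$, and there are at least $s$ of them. A union bound over rounds gives (a).

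Now suppose $A$ contains $2s$ points of diameter at most $r_i$. By completeness, their subsets have total weight at least
\[
\lambda\big((1+\kappa)^{2s}-n^{m_0}\big)\ge\frac{(1+\kappa)^s}{2\Gamma}\ge\Gamma\ge\frac{8N}\beta .
\]
So, except with probability $\beta/8$, no round stops while such points exist. Levels never increase, so a set as in (b) contains fewer than $2s$ active points stored up to the last sweep. Fewer than $s+2E\le2s$ points have been stored since then.
\end{proof}

Let $\mathcal G$ be the event that all filters are complete, all counters have error at most $E$, and (a) and (b) hold. Let $\rho^*$ be the largest value of $\rho_{\ell(x)}$ over frozen points $x$, or $0$ if there are none.

\begin{lemma}[Displacement]\label{lem:disp}
On $\mathcal G$, at the end of any step with $|X_{\le t}|\ge m$, every stored point $x$ has $\rho_{\ell(x)}\le\max\{96(K+1)\nu_m(x),\,2\rho^*\}$.
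\end{lemma}

\begin{proof}
Let $i$ be the least scale with $r_i\ge\min\{2\nu_m(x),\Delta\}$. Since $\nu_m(x)$ is either $0$ or at least $1$, we have $r_i\le4\nu_m(x)$. The input points within $\nu_m(x)$ of $x$ number at least $m$ and have diameter at most $r_i$. By (b), one of them, $x'$, is frozen or has level at most $i$. Apply~\eqref{eq:level} with $j=\max\{i,\ell(x')\}$. This is valid for frozen $x'$ too, because centers are never removed from the list.
\end{proof}

\subsection{Privacy}

\begin{lemma}[Privacy]\label{lem:privacy}
Algorithm~\ref{alg} is $(\eps,\delta)$-DP.
\end{lemma}

\begin{proof}
We prove the claim for the longer transcript that lists every noisy counter value and the outcome of every round, which is either \textsc{stop} or a center. By convexity we may fix the adversary's coins and the randomness of the filters. We also fix uniform variables $u_t\in[0,1)$, with $x_t$ stored if and only if $u_t<q_t$.

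The level, home and status of a point then depend only on its location, its arrival time and the transcript. So, given a common transcript prefix, the two worlds agree on all points except the challenge $x$. The state that $x$ would have in world $1$ is also a function of the prefix.

\medskip\noindent\emph{Counters.}
The point $x$ enters storage at most once, acquires a home at most $L$ times, and leaves one at most $L-1$ times. Along any transcript, the true values of all dyadic sums therefore differ between the worlds by at most $2Lh$ in $\ell_1$ norm. The Laplace noise contributes a likelihood ratio in $[e^{-\eps/2},e^{\eps/2}]$.

\medskip\noindent\emph{One round.}
Call a round at scale $i$ \emph{relevant} if $x$ would be active at scale $i$ in world $1$. Other rounds have the same law in both worlds. In a relevant round, let $A$ be the active set in world $0$, let $W\ge1$ be the total weight there, and let $P$ be the law of the outcome. Let $H$ be the event that the outcome is a center within $\rho_i$ of $x$, and put $a=P(H)$.

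World $1$ has the additional options $T+x$ with $T\subseteq A$ and $|T|\ge m_0-1$. Those with $|T|=m_0-1$ have total weight at most $\lambda Jn^{m_0}\le\delta/(8N)$. The others with positive weight correspond to
\[
\mathcal T=\{T\subseteq A:|T|\ge m_0,\ \omega(T+x)>0\}.
\]
For $T\in\mathcal T$ we have $w(T+x)\le\kappa w(T)$. Also $\diam(T+x)\le R_i$, so the law $\mu_T$ of $M_{R_i}(T)$ is supported on $H$. Hence
\begin{equation}\label{eq:extra}
W':=\sum_{T\in\mathcal T}w(T+x)\le\kappa\sum_{T\in\mathcal T}w(T)\le\kappa Wa .
\end{equation}

Let $\mu'_T$ be the law of $M_{R_i}(T+x)$. By the definition of an aggregator, the measure $\min\{\mu'_T,e\mu_T\}$ has mass at least $1-\delta/(8N)$. Since $e\mu_T$ has mass greater than $1$, we can top this measure up to a probability measure $Q_T\le e\mu_T$. Then $Q_T$ is within total variation distance $\delta/(8N)$ of $\mu'_T$. Define
\[
\tilde P=\frac{WP+\sum_{T\in\mathcal T}w(T+x)\,Q_T}{W+W'} .
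\]
This is within total variation distance $\delta/(4N)$ of the law of the outcome in world $1$. By~\eqref{eq:extra} and $Q_T\le e\mu_T$,
\begin{equation}\label{eq:ratio}
\tilde P\ge e^{-\kappa a}P\ \text{ everywhere},\qquad
\tilde P\le P\ \text{ outside }H,\qquad
\tilde P\le(1+e\kappa)P\ \text{ on }H .
\end{equation}

\medskip\noindent\emph{All rounds.}
Let $\tilde P_1$ be the law of the transcript in world $1$ when each relevant round is drawn from $\tilde P$. It is within total variation distance $\delta/4$ of $P_1$. After $H$ occurs at scale $i$, no later round at scale $i$ is relevant. So $H$ occurs in at most $L$ relevant rounds. By~\eqref{eq:ratio}, $\tilde P_1\le e^{\eps/2+e\kappa L}P_0\le e^\eps P_0$, and thus $P_1(S)\le e^\eps P_0(S)+\delta/4$.

For the other direction, let $a_1,a_2,\dots$ and $H_1,H_2,\dots$ belong to the successive relevant rounds. In world $0$, the process $\exp(\sum_{j\le u}((1-1/e)a_j-\mathbf 1_{H_j}))$ is a supermartingale in $u$. By Markov's inequality, $\sum_ja_j\le2(L+\ln(4/\delta))$ except with probability $\delta/4$. On this event~\eqref{eq:ratio} gives $P_0\le e^{\eps/2+\eps/3}\tilde P_1$. Therefore $P_0(S)\le e^\eps(P_1(S)+\delta/4)+\delta/4\le e^\eps P_1(S)+\delta$.
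\end{proof}

\subsection{From Dense Balls to Weights}

\begin{lemma}[Weights]\label{lem:weights}
On $\mathcal G$, at the end of any step with $|X_{\le t}|\ge m$, there is a $\gamma$-balanced plan from $X_{\le t}$ to $(Y,v)$ that moves the mass of each point $x$ by at most $5\rho_{\ell(x)}$.
\end{lemma}

\begin{proof}
Some center exists, either because a point was frozen or by (b) at scale $L-1$. So every point has a home. Line~\ref{line:weight} and $E\le\gamma\theta/32$ ensure that
\begin{equation}\label{eq:weights}
|v(y)-c(y)|\le\tfrac\gamma4\max\{v(y),\theta\}\quad\text{for every center }y.
\end{equation}
Call $y$ \emph{light} if $y\notin Y$. A light center has $c(y)\le2\theta\le s/2$, so by (a) at least $s/2$ of its founders have left it. If $y$ has scale $i$, those founders now have level below $i$, so their homes have scale below $i$.

Start with each point's unit mass at its home, and process the light centers in decreasing order of scale. At a light center, split all of its mass equally among the founders that have left it, and send each share to that founder's current home. Mass moves only to smaller scales, so it all ends in $Y$.

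We claim that no center $y$ ever holds more than $(1+\gamma/4)c(y)$. If this holds for the light centers processed so far, each share has been at most $4\theta/(s/2)=\gamma/(4L)$. Each of the $c(y)$ points with home $y$ brings at most $L$ shares, one for each center it founded. The claim follows by induction. So the final mass at $y\in Y$ lies between $c(y)$ and $(1+\gamma/4)c(y)$, and by~\eqref{eq:weights} the plan is $\gamma$-balanced.

The mass of $x$ first travels at most $\rho_{\ell(x)}$, to a center of scale at most $\ell(x)$. A move out of a center of scale $i$ has length at most $2\rho_i$, by the triangle inequality through the founder. The scales strictly decrease, so these moves add up to at most $4\rho_{\ell(x)}$.
\end{proof}

\subsection{Efficiency and Proof of Theorem~\ref{thm:main}}\label{sec:efficient}

Consider the Euclidean case. Let $n_1\le n$ be a public bound on the number of stored points; here $n_1=n$. With accurate counters, $n_1$ also bounds the number of sweeps. For each sweep, draw a fresh Gaussian projection $G:\R^d\to\R^D$ with $D=O(\log(n_1/\beta))$. By the Johnson--Lindenstrauss lemma, except with probability $\beta/5$, every sweep's projection preserves all distances between the stored points up to a factor of $2$.

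At scale $0$ we keep the indicator filter, which is easy to sample from. At scale $i\ge1$, define the \emph{cell} of a lattice point $z\in(r_i/\sqrt D)\Z^D$ to be $\{x:\|Gx-z\|\le3r_i\}$. Let $\omega(T)$ be the number of cells containing $T$ if $\diam(T)\le R_i$, and $0$ otherwise. By comparing volumes, a ball of radius $3r_i$ contains at most $(3.5\sqrt{2\pi e})^D\le15^D$ lattice points. So $\omega$ is a filter with $J=(n/\beta)^{O(1)}$.

Suppose $G$ preserves distances as above. Every point of $\R^D$ is within $r_i/2$ of the lattice. So a stored set of diameter at most $r_i$ lies in a cell, and $\omega$ is complete. The stored points of any cell have diameter at most $12r_i=R_i$, so the diameter condition in $\omega$ holds automatically. Thus a cell with $j$ active points contributes weight $\lambda\sum_{u\ge m_0}\binom ju\kappa^u$. We list the at most $n_115^D$ nonempty cells by searching the lattice around each projected point. We then draw \textsc{stop} or a cell, then a size $u$, and then a uniform subset of that size. This takes time polynomial in $n_1,d$ and $1/\beta$. If $G$ fails, we sample from the same distribution by brute force, so privacy is unaffected.

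\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Lemma~\ref{lem:privacy}. The event $\mathcal G$, together with the success of the projections, fails with probability at most $\beta/5+\beta/5+\beta/4$. These bounds use only randomness that is independent of the state it is applied to, so they hold against an adaptive adversary. With $q_t=1$ we have $\rho^*=0$, and Lemmas~\ref{lem:disp} and~\ref{lem:weights} give the image property. The bounds on $m$ follow from the definition of $s$ and Lemma~\ref{lem:euclid}.
\end{proof}

\section{From DP Images to DP Consistent Clustering}\label{sec:consistent}

From now on $\gamma=1/2$ and $K=O(1)$. The plan of an $(\alpha,m,1/2)$-image has $p$-cost at most $\alpha\|\nu_m\|_p$. Combining Lemmas~\ref{lem:radii} and~\ref{lem:transfer} gives our main consequence.

\begin{corollary}\label{cor:cluster}
On the event of Theorem~\ref{thm:main}, the following holds for all $k$, all $p\in[1,\infty]$ and all $t$ with $|X_{\le t}|\ge m$. Every $O(1)$-approximate $(k,p)$-clustering $C$ of the output satisfies
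\[
\cost_p(X_{\le t},C)\le O(1)\cdot\min\Big\{\opt^{\ge2m}_{k,p}(X_{\le t}),\ \ \opt_{k,p}(X_{\le t})+(km)^{1/p}\diam(X_{\le t})\Big\}.
\]
\end{corollary}

When $k$ and $p$ are known, most points can be frozen. We use Meyerson's sampling rule~\cite{Mey01}, which was brought to DP in~\cite{CDG26}, with phases of doubling thresholds as in~\cite{COP03}. Start with $\phi=1$ and set
\[
q_t=\min\{1,\ \rho_{\ell(x_t)}^{\,p}/\phi\},
\]
where $\rho_\infty=\infty$. A \emph{phase} ends once the storage estimate has grown by $B:=8kLm$ since the phase began, and then $\phi$ doubles.

\begin{theorem}\label{thm:small}
Fix $k$ and a constant $p\in[1,\infty)$. With this rule, Algorithm~\ref{alg} is $(\eps,\delta)$-DP. For every stream fixed in advance, the following hold with probability $1-\beta$.
\begin{enumerate}
\item The conclusion of Corollary~\ref{cor:cluster} holds for this $k$ and $p$.
\item The output $(Y,v)$ undergoes $\tO(k)$ insertions, deletions and weight changes in total.
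\item Only $\tO(km)$ points are stored. In the Euclidean case the total time is $\tO(ndk)+\Lambda^{O(1)}$ and the space is $\Lambda^{O(1)}$, where $\Lambda=kd\log(n\Delta/\delta)/(\eps\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Privacy is Lemma~\ref{lem:privacy}. Fix $t$, write $\opt=\opt_{k,p}(X_{\le t})$, and let $C^*$ be a best set of at most $k$ centers chosen from $X_{\le t}$. Its cost is at most $2\opt$. Call a point $x$ of level $\ell\in\{1,\dots,L-1\}$ \emph{near} if $\dist(x,C^*)\le2^\ell/16$, and \emph{far} otherwise. A far point has $\rho_\ell=O(\dist(x,C^*))$.

\medskip\noindent\emph{Near points.}
Fix $\ell$ and a center of $C^*$, and let $j=\max\{\ell-2,0\}$. The input points within $2^\ell/16$ of this center have diameter at most $r_j$; for $\ell\le2$ they coincide. By (b), fewer than $m$ of them are stored and have current level $\ell$.

Also, at most $m$ of them are ever stored on arriving with level $\ell$. Otherwise, when the last one arrives, (b) shows that an earlier one has level at most $j$. Then~\eqref{eq:level} gives $\rho_\ell\le2\rho_j$, which is false. Similarly, at most $m$ points arrive with infinite level. So at most $kLm$ stored points were not far on arrival. (Points of level $0$ are never stored on arrival.)

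\medskip\noindent\emph{Concentration.}
Let $Z_u$ indicate that $x_u$ is stored. Let $I$ be a set of arrival times such that membership of $u$ in $I$ is determined before $Z_u$ is drawn. The supermartingales with factors $e^{Z_u-(e-1)q_u}$ and $e^{(1-1/e)q_u-Z_u}$ show that each of
\begin{equation}\label{eq:conc}
\sum_{u\in I}Z_u\le2\sum_{u\in I}q_u+m,\qquad\sum_{u\in I}q_u\le2\sum_{u\in I}Z_u+2m
\end{equation}
fails with probability at most $e^{-m}\le\beta/(10n^2)$. For each $t$ and each phase, we apply the first inequality to the arrivals up to time $t$ in that phase that are far on arrival. This is allowed because $C^*$ depends only on the fixed stream. We apply the second to all arrivals up to time $t$ in that phase. The total failure probability is at most $\beta/5$.

\medskip\noindent\emph{The threshold stays small.}
Each phase stores at most $2B$ points. A phase with threshold $\phi$ that ends at time $t$ stores at least $B-2E$ points, of which at least $6kLm$ were far on arrival. By~\eqref{eq:conc}, its far arrivals have $\sum q_u\ge B/4$. On the other hand, their $q_u$ sum to $O(\opt^p/\phi)$. Since $\opt$ is nondecreasing in $t$, the current threshold satisfies
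\begin{equation}\label{eq:phi}
\phi B=O(\opt^p)\quad\text{at all times after the first phase.}
\end{equation}
Hence there are $O(L+\log n)$ phases, and at most $n_1=O(B(L+\log n))=\tO(km)$ points are stored. We use this value, capped at $n$, for the projections. There is no circularity, since the bound at time $t$ uses $\mathcal G$ only at earlier sweeps.

\medskip\noindent\emph{Cost.}
In the first phase only points of level $0$ are frozen, so $\rho^*=0$. In a later phase with threshold $\phi'$, a frozen point $x_u$ has $\rho_{\ell(x_u)}^p=q_u\phi'$. By~\eqref{eq:conc}, these values sum to $O(\phi'B)$. Summing over phases and using~\eqref{eq:phi}, frozen points contribute $O(\opt^p)$ to $\sum_x\rho_{\ell(x)}^p$. Likewise $B(\rho^*)^p=O(\opt^p)$.

Now consider the stored points at their current levels. Those with $\rho_{\ell(x)}\le96(K+1)\nu_m(x)$ contribute $O(\|\nu_m\|_p^p)$, and the far ones contribute $O(\opt^p)$. By Lemma~\ref{lem:disp}, the rest are near and have $\rho_{\ell(x)}\le2\rho^*$. There are fewer than $km$ of them per level, so they contribute $O(km(\rho^*)^p)=O(\opt^p)$. Lemma~\ref{lem:weights} thus gives a $\frac12$-balanced plan of $p$-cost $O(\opt+\|\nu_m\|_p)$. Item 1 follows from Lemmas~\ref{lem:radii} and~\ref{lem:transfer}.

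\medskip\noindent\emph{Changes.}
By (a) there are at most $Ln_1/s=\tO(k)$ centers. Each decrease of $v(y)$ requires at least $\gamma\theta/8-2E\ge\gamma\theta/16$ departures from $y$ since the previous change of $v(y)$. There are at most $Ln_1$ departures overall, and hence $\tO(k)$ decreases. Each increase adds at least $\frac\gamma8\max\{v(y),\theta\}$, so a run of consecutive increases at one center has length $O(\log n)$. This proves item 2.

Finally, an arrival costs $\tO(dk)$ time for finding its level and updating the counters. There are $\tO(k)$ sweeps, and each costs $\Lambda^{O(1)}$ by Section~\ref{sec:efficient}. This proves item 3.
\end{proof}

An output sequence is \emph{$g$-consistent} if $\sum_t|C_t\setminus C_{t-1}|\le g$. A fully dynamic clustering algorithm has \emph{amortized recourse} $\varrho$ if it changes $\varrho$ centers per update on average. We feed it the changes of $(Y,v)$, treating a weight change as a deletion followed by an insertion.

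\begin{corollary}\label{cor:consistent}
Given a fully dynamic $O(1)$-approximation for weighted $(k,p)$-clustering with amortized recourse $\varrho$, the guarantee of Theorem~\ref{thm:small} can be achieved by an $\tO(k\varrho)$-consistent DP algorithm.
\end{corollary}

For metric $k$-median, Bhattacharya, Costa and Farokhnejad~\cite{BCF25} give such an algorithm with $\varrho$ polylogarithmic in the input size and aspect ratio. By Lemma~\ref{lem:euclid}, our Euclidean centers have aspect ratio $O(\Delta\sqrt d)$, so we obtain $\tO(k)$-consistency. For any $p$, reclustering after each change gives $\tO(k^2)$.

\section{Optimality in Every Metric Space}

We say that \emph{a single cluster can be located with parameters $(n_0,K_0,\delta_0)$} if for each $r\ge1$ there is an algorithm on $n_0$ points of $U_0$ with two properties. It is $(1,\delta_0)$-DP under replacement of one point. On inputs of diameter at most $r$, with probability at least $2/3$ it outputs a point within $K_0r$ of all of them.

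\begin{theorem}\label{thm:equiv}
Let $(U,\dist)$ be any metric space.
\begin{enumerate}
\item If a single cluster can be located with parameters $(n_0,K_0,\delta_0)$, there is an $(O(n_0\log(1/\delta_0)),\,3K_0+3,\,5\delta_0)$-aggregator. So for $\delta_0=\delta/(80nL)$ and $K_0=O(1)$, Corollary~\ref{cor:cluster} holds with $m=\tO(n_0/\eps)$.
\item Let $\eps\le1/2$, $g=\lfloor1/(2\eps)\rfloor$ and $n\ge m+g$. Suppose that, for some $p$, an $(\eps,\delta)$-DP algorithm returns with probability $2/3$ one center of cost at most $\alpha\,\opt^{\ge m}_{1,p}$. Then a single cluster can be located with parameters $(\lceil m/g\rceil,\,\alpha+1,\,6g\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For item 1, let $j=\lceil18\ln(1/\delta_0)\rceil$ and $m_0=jn_0$. Draw $m_0$ points of $T$ without replacement, split them into $j$ blocks, and run the given algorithm on each block. Select an output that is within $2(K_0+1)r$ of more than half of the outputs. If there is none, or it is farther than $3(K_0+1)r$ from some point of $T$, return a point of $T$ instead.

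A successful block gives a point within $(K_0+1)r$ of all of $T$. By Hoeffding's inequality, more than half of the blocks succeed except with probability $\delta_0$. In that case a selection exists, and any selection is within $2(K_0+1)r$ of a successful output. So the fallback is used with probability at most $\delta_0$.

The samples from $T+x$ and from $T$ can be coupled to differ in at most one position, by replacing $x$ with a random unused point of $T$. Without the fallback, the two output laws are therefore $(1,\delta_0)$-indistinguishable. The fallback adds at most $(1+e)\delta_0$ to the additive term.

For item 2, repeat each of the $\lceil m/g\rceil$ inputs $g$ times. Replacing one input amounts to $2g$ additions and removals, so group privacy gives $(1,6g\delta)$-DP. If the inputs have diameter at most $r$, a center of cost at most $\alpha\,\opt^{\ge m}_{1,p}$ is within $\alpha r$ of some input. It is then within $(\alpha+1)r$ of all of them.
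\end{proof}

Peter, Tsfadia and Ullman~\cite{PTU24} consider estimating the mean of $n_0$ points of $\{-1,1\}^d$ to within $K_0$ times a given bound on their diameter. They show that, under $(1,\delta_0)$-DP with $\delta_0\le c/n_0$ for a small constant $c$, this requires $n_0=\tilde\Omega(\sqrt d/K_0)$. By item 2, any constant approximation in $\R^d$ with $\delta\ll1/m$ needs $m=\tilde\Omega(\sqrt d/\eps)$. So our value of $m$ is optimal up to polylogarithmic factors.

In a finite metric space, the exponential mechanism~\cite{MT07}, scored by the number of inputs within distance $r$, locates a single cluster with $n_0=O(\log|U|)$ and $K_0=2$. There, clusters of size $\tO(\log|U|/\eps)$ suffice.

\section{Conclusion and Open Questions}

Up to a constant factor in cost, differential privacy asks no more of a clustering than that its clusters be large. The required size is the sample complexity of locating one cluster. Several questions remain.
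\begin{itemize}
\item \textbf{Approximation Ratio:} Our constant is large. Is ratio $1+\gamma$ against the anonymous optimum possible with $m$ independent of $k$?
\item \textbf{Running Time in General Spaces:} Outside Euclidean space, we sample subsets by brute force. Does an efficient aggregator always give an efficient clustering algorithm with constant ratio?
\item \textbf{Deletions:} Lemma~\ref{lem:weights} relies on founders staying in the data, so it does not extend to streams with deletions.
\item \textbf{Adaptive Consistency:} The accuracy in Theorem~\ref{thm:main} holds against adaptive adversaries, but our proof of Theorem~\ref{thm:small} needs a fixed stream.
\end{itemize}

\appendix
\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:radii}]
Let $P$ be a cluster with center $c$ and $|P|\ge2m$, and let $r$ be the $m$th smallest distance from $c$ to a point of $P$. Then $\nu_m(x)\le\dist(x,c)+r$ for all $x\in P$. At least half of $P$ is at distance at least $r$ from $c$, so $|P|^{1/p}r\le2\,\cost_p(P,\{c\})$. By Minkowski's inequality, the $\ell_p$ norm of $\nu_m$ on $P$ is at most $3\,\cost_p(P,\{c\})$. Combining the clusters of a $2m$-anonymous clustering proves the first bound.

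In an arbitrary clustering with $k$ clusters, those with fewer than $2m$ points contain at most $2km$ points in total. Each such point has $\nu_m(x)\le\diam(X)$. This proves the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\mu(y)=\sum_x\pi(x,y)$. Minkowski's inequality, applied under the measure $\pi$, gives $|\cost_p(X,C')-\cost_p((Y,\mu),C')|\le\tau$ for every $C'$. Since $\mu/2\le v\le3\mu/2$,
\[
\cost_p(X,C)\le2\,\cost_p((Y,v),C)+\tau\le2a\,\opt_{k,p}(Y,v)+\tau\le3a\big(\opt_{k,p}(X)+\tau\big)+\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:euclid}]
If $|T|\ge m_0$ and $\diam(T+x)\le r$, the means of $T$ and $T+x$ differ by at most $r/m_0$. Adding Gaussian noise with standard deviation $\sigma=\Theta((r/m_0)\sqrt{\log(1/\delta_0)})$ per coordinate makes them $(1,\delta_0/5)$-indistinguishable. The noise has norm at most $\sigma(\sqrt d+\sqrt{2\ln(5/\delta_0)})\le r$ except with probability $\delta_0/5$, by the choice of $m_0$. If its norm exceeds $r$, replace it by zero. This raises the additive privacy term to at most $(2+e)\delta_0/5\le\delta_0$.

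Finally, round the result to $\lceil\sqrt d\rceil^{-1}\Z^d$, which moves it by at most $1/2\le r$. The mean is within $r$ of every point of $T$, so the output is within $3r$.
\end{proof}

\end{document}
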